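\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\good}{\mathcal G}
\newcommand{\bad}{\mathcal B}
\newcommand{\sg}{\mathfrak s}

\begin{document}
\begin{frontmatter}

\title{Exponential synchronization of a nodal observer for the quasilinear Euler equations on arbitrary gas networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gas transport is described by the barotropic Euler equations with quadratic friction on the edges of a graph. We study an observer that consists of a copy of these equations, corrected by measurements at a few nodes. For small Mach numbers we prove that its error decays exponentially for all time, at a rate that is independent of the Mach number. The graph and the pipe lengths are arbitrary. The observed flow may be far from stationary and may change direction, the initial error may be large, and the observer state may be any uniformly subsonic entropy solution. One sensor suffices, provided that the pipes in which friction is inactive contain neither a cycle nor a path between two reflecting nodes. This condition cannot be dropped. For small initial errors we construct global classical solutions of the observer system. As a consequence we obtain global classical solutions of the Euler equations on networks for a class of large time-dependent boundary data.
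\end{abstract}

\begin{keyword}
gas network \sep nodal observer \sep quasilinear hyperbolic system \sep entropy solution \sep relative energy \sep exponential synchronization
\MSC[2020] 35L65 \sep 35R02 \sep 93B53
\end{keyword}
\end{frontmatter}

\section*{Introduction}

The state of a gas network is measured at a few nodes, and an observer is meant to supply the rest. Gugat, Giesselmann and Kunkel \cite{GGK} introduced a nodal observer for this purpose and proved exponential decay of its error on finite time intervals. Their theorem concerns small solutions of a semilinear approximation of the Euler equations, and it needs a measurement at one end of every pipe. In the application the equations are quasilinear, the graph has cycles, friction causes a large pressure drop, the demand keeps changing, and sensors are scarce.

This paper treats that situation. Let $\eps$ be the order of the Mach number, and use the time scale on which pipelines are operated. Let the observed state $U$ be Lipschitz continuous, with an arbitrary fixed bound. Our main result, Theorem~\ref{main}, states that for small $\eps$ the observer state $\hat U$ satisfies
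\[
\|\hat U(t)-U(t)\|_{L^2}^2\le C e^{-\alpha t}\,\|\hat U(0)-U(0)\|_{L^2}^2\qquad\text{for all }t\ge0,
\]
where $C,\alpha>0$ do not depend on $\eps$. Errors in the model and in the data add a proportional term. Here $\hat U$ is any entropy solution with values in a fixed subsonic set. Junctions may be modeled by continuity of the enthalpy or, under a velocity bound at the nodes, by continuity of the pressure. The condition on the sensors involves only those pipes in which friction is inactive along the whole length. If there are no such pipes, one sensor suffices on any connected graph. Theorem~\ref{existence} shows that for small initial errors the observer has a global classical solution.

There are two limitations. The threshold for $\eps$ comes from a compactness argument and is not explicit. For large initial errors we do not prove the existence of subsonic entropy solutions.

For a linear model, Giesselmann and Kunkel \cite{GK} showed that boundary measurements and one measurement per cycle give synchronization. For the wave equation the underlying graph condition is studied in \cite{ADJL,DZ}. A quasilinear observer with the design of \cite{GGK} is analyzed in \cite{GG} with exponentially weighted Lyapunov functions. The observers for the Euler equations in \cite{GGK2,CG} use measurements along the whole of each pipe, on single pipes or star-shaped networks; see also \cite{Ku}. For stabilization near a stationary state see \cite{BC,GW,CDGM}, and for obstructions caused by long edges see \cite{GuGe}. Closest to our setting is the work of Egger and Giesselmann \cite{EG}. They use the same scaling on general networks and bound the distance between two regular solutions by a constant that grows exponentially in time. To our knowledge, decay was not known for large non-stationary flows on general networks with few sensors, even for classical solutions.

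The relative energy alone cannot give decay, because both the friction and the time dependence of $U$ produce terms without a sign, and these are not small. We use it only to bound the error on finite time intervals. Acoustic oscillations are then removed by friction and by the sensors. What remains solves a parabolic equation with drift, whose diffusion coefficient is infinite where the gas is at rest. This part decays by an estimate of $L^1$ type.

The model and the observer are introduced in Sections~\ref{model} and~\ref{nodes}. Section~\ref{energy} contains the relative energy estimates. Sections~\ref{acoustic} and~\ref{parabolic} treat the acoustic and the parabolic part of the error. The main theorem and the necessity of the graph condition are proved in Section~\ref{decay}, and global well-posedness in Section~\ref{wellposed}.

\section{The Euler equations in the regime of gas transport}\label{model}

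\subsection{The scaled equations along the pipes}

Let $G=(V,E)$ be a finite graph without loops or isolated nodes. Parallel edges are allowed. An edge $e$ is a pipe $[0,L^e]$ with diameter $D^e$. We write $\int_G=\sum_e (D^e)^2\int_0^{L^e}dx$, denote the norm of $L^2(G)$ by $\|\cdot\|$, and often omit the index $e$. The pressure law $p$ is smooth with $p'>0$. In physical time $\tau$, the density $\rho$ and the mass flux $j$ satisfy
\[
\rho_\tau+j_x=0,\qquad j_\tau+\big(j^2/\rho+p(\rho)\big)_x=-\tfrac12\theta^e\,|j|\,j/\rho .
\]
As in \cite{BGH,EG} we put $t=\eps\tau$, $j=\eps q$, $q=\rho u$ and $\gamma^e=\eps^2\theta^e/2$. This gives
\begin{equation}\label{euler}
\rho_t+q_x=0,\qquad \eps^2q_t+\big(\eps^2\rho u^2+p(\rho)\big)_x=-\rho f,\qquad f=\gamma|u|u .
\end{equation}
We will only assume $0\le\gamma^e\le K$. This covers fixed $\theta^e$, as well as friction strong enough to cause a pressure drop of order one.

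\subsection{The system in terms of the energy}

Let $P$ satisfy $\rho P'-P=p$, so that $P''=p'/\rho$. With the physical velocity $w=\eps u$ we define
\[
U=(\rho,w),\qquad \eta(U)=\tfrac12\rho w^2+P(\rho),\qquad z=\nabla\eta(U)=(h,j).
\]
Here $h=P'(\rho)+w^2/2$ is the enthalpy. The momentum flux is $\Pi=\rho w^2+p(\rho)=z\cdot U-\eta$. Let $J$ be the matrix that interchanges the two components. For Lipschitz solutions, \eqref{euler} is the case $g=0$ of
\begin{equation}\label{pde}
U_t+\eps^{-1}Jz_x=S,\qquad S=g-(0,f/\eps).
\end{equation}
The source $g=(g_1,g_2)(t,x)$ will account for model errors.

We fix a subsonic set $\K=[\rho_-,\rho_+]\times[-w_+,w_+]$, where $\rho_->0$ and $0<w_+^2<\min_{[\rho_-,\rho_+]}p'$. On $\K$ the energy $\eta$ is uniformly convex. Hence
\[
\eta(U'|U):=\eta(U')-\eta(U)-\nabla\eta(U)\cdot(U'-U)
\]
is comparable to $|U'-U|^2$ for $U,U'\in\K$.

\section{The node conditions and the observer system}\label{nodes}

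As in \cite{GGK}, $E_0(v)$ is the set of edges at $v$ and $x^e(v)$ is the corresponding end of $e$. We put $\sg(v,e)=1$ if $x^e(v)=L^e$ and $\sg(v,e)=-1$ if $x^e(v)=0$. Fix $\vartheta\in\{0,1\}$ and let $h_\vartheta=P'(\rho)+\vartheta w^2/2$. Continuity of $h_0$ at the nodes is continuity of the pressure, as in \cite{GGK}. Continuity of $h_1$ is the coupling used in \cite{EG,GGK2}.

The nodes are divided into a set $V_p$, where $h_\vartheta$ is prescribed, and a set $V_q$, where the withdrawal $d^v(t)$ is prescribed. At an ordinary junction $d^v=0$. The original system is
\[
{\bf(S)}\left\{
\begin{array}{ll}
U_t+\eps^{-1}Jz_x=S&\text{in each pipe},\\
h_\vartheta^e(t,x^e(v))=h^v(t),&v\in V,\ e\in E_0(v),\\
\sum_{e\in E_0(v)}\sg(v,e)(D^e)^2q^e(t,x^e(v))=d^v(t),&v\in V_q .
\end{array}\right.
\]
The nodal value $h^v$ is given for $v\in V_p$ and is an unknown for $v\in V_q$. It is measured at the \emph{sensor nodes} $V_s\subset V_q$. Fix gains $k^v>0$ for $v\in V_s$, and put $k^v=0$ otherwise. The observer system is
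\[
{\bf(R)}\left\{
\begin{array}{ll}
\hat U_t+\eps^{-1}J\hat z_x=\hat S=\hat g-(0,\hat f/\eps)&\text{in each pipe},\\
\hat h_\vartheta^e(t,x^e(v))=\hat h^v(t),&v\in V,\ e\in E_0(v),\\
\hat h^v=h^v,&v\in V_p,\\
\sum_{e\in E_0(v)}\sg(v,e)(D^e)^2\hat q^e=d^v+\xi^v+\frac{k^v}{\eps}(\hat h^v-h^v),&v\in V_q .
\end{array}\right.
\]
The functions $\xi^v(t)$ represent errors in the withdrawals and in the measurements. At a boundary node, a gain $k^v>0$ corresponds after linearization to a parameter $\mu^v\in(-1,1)$ in \cite{GGK}. We write $\delta U=\hat U-U$, $\delta q=\hat q-q$, and so on. The data errors are measured by
\[
N(t)=\|\delta g(t)\|^2+\sum_{v\in V_q}\frac{|\xi^v(t)|^2}{1+k^v/\eps}.
\]

We call $\hat U$ an \emph{entropy solution} of {\bf(R)} with values in $\K$ if it is continuous in time with values in $L^2(G)$, has strong traces at the pipe ends that satisfy the node conditions, and satisfies
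\begin{equation}\label{entropy}
\Phi(\hat U)_t+\eps^{-1}\Psi(\hat U)_x\le\nabla\Phi(\hat U)\cdot\hat S
\end{equation}
in each pipe for all smooth entropy pairs $(\Phi,\Psi)$ on $\K$ with $\Phi$ convex as a function of $(\rho,j)$. The pairs $\pm(\rho,j)$ and $\pm(j,\Pi)$ give the balance of mass and momentum. Lipschitz solutions are entropy solutions.

A node is \emph{reflecting} if it belongs to $V_p$, or if it has degree one and carries no sensor. A \emph{trap} is a cycle, or a path between two distinct reflecting nodes. We put $V_d=V_p\cup V_s$ and fix arbitrary numbers $K\ge1$ and $\kappa\in(0,1]$. Our assumptions, on a finite or infinite time interval, are the following.

\begin{itemize}
\item[(A1)] $U$ is a Lipschitz solution of {\bf(S)} with values in $\K$. The numbers $\gamma^e\ge0$, the functions $g,\rho,u$, and the first derivatives of $\rho,u$ are bounded by $K$.
\item[(A2)] Each component of $G$ meets $V_d$. For every $t$, the set of \emph{slow pipes} $\{e:\gamma^e\max_x|u^e(t,x)|<\kappa\}$ contains no trap.
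\item[(A3)] $\hat g$ and $\xi^v$ are bounded, and $\hat U$ is an entropy solution of {\bf(R)} with values in $\K$. If $\vartheta=0$, then $|\hat u|\le2K$ at the pipe ends.
\end{itemize}

Unless stated otherwise, constants depend only on the network (including node types and gains), $p$, $\K$, $K$ and $\kappa$. They do not depend on $\eps$ or $\gamma^e$.

\begin{lemma}\label{graph}
If $\emptyset\ne E'\subset E$ contains no trap, there is a non-reflecting node that is incident to exactly one edge of $E'$.
\end{lemma}
\textbf{Proof:} The edges of $E'$ form a forest. Each of its trees has at least two leaves, and at most one of them is reflecting. $\Box$

\section{Estimates for the relative energy}\label{energy}

The relative energy method goes back to Dafermos and DiPerna, see \cite{Da}. On networks the variables $(\rho,w)$ are the appropriate ones \cite{EG}, but the equation for $w$ fails at shocks. The next lemma shows that the energy dissipation controls this failure. Put
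\[
\Xi=\delta z-\nabla^2\eta(U)\,\delta U=\big(P'(\hat\rho)-P'(\rho)-P''(\rho)\delta\rho+\tfrac12\delta w^2,\ \delta\rho\,\delta w\big).
\]

\begin{lemma}\label{identities}
Assume (A1) and (A3). In each pipe there are measures $\mu\ge0$ and $\lambda$ with $|\lambda|\le C\eps\mu$ such that
\begin{align}
\delta\rho_t+\delta q_x&=\delta g_1,\label{mass}\\
\eps\,\delta w_t+\delta h_x+\delta f&=\eps\,\delta g_2+\lambda,\label{velocity}\\
\eta(\hat U|U)_t+(\delta h\,\delta q)_x+\delta q\,\delta f&=\delta z\cdot\delta g+U_t\cdot\Xi-\mu-q\lambda,\label{relen}\\
\eps(\delta\rho\,\delta w)_t+\eta(U|\hat U)_x+\delta\rho\,\delta f&=\eps J\delta U\cdot\delta g-U_x\cdot\Xi-\rho\lambda.\label{side}
\end{align}
\end{lemma}
\textbf{Proof:} Define
\[
\mu=\hat z\cdot\hat S-\hat\eta_t-\eps^{-1}(\hat h\hat\jmath)_x,\qquad \lambda=\eps\hat w_t+\hat h_x-\eps\hat S_2 .
\]
Let $j_0=\min_{[\rho_-,\rho_+]}\rho\sqrt{p'(\rho)}$. The functions
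\[
\eta\pm j_0w=\frac{(j\pm j_0)^2}{2\rho}+P(\rho)-\frac{j_0^2}{2\rho}
\]
are convex in $(\rho,j)$, and they are entropies with fluxes $hj\pm j_0h$. So \eqref{entropy} gives $\mu\mp j_0\lambda/\eps\ge0$. This proves the assertions on $\mu$ and $\lambda$. Equations \eqref{mass} and \eqref{velocity} are immediate.

Since $U$ is Lipschitz, the following product rules hold in the sense of distributions:
\begin{align*}
\eta(\hat U|U)_t&=\hat\eta_t-z\cdot\hat U_t-U_t\cdot\nabla^2\eta(U)\delta U,\\
(\delta h\,\delta j)_x&=(\hat h\hat\jmath)_x-z\cdot J\hat z_x-\delta z\cdot Jz_x,\\
(\delta\rho\,\delta w)_t&=\hat\jmath_t-JU\cdot\hat U_t-JU_t\cdot\delta U,\\
\eta(U|\hat U)_x&=\hat\Pi_x-U\cdot\hat z_x-U_x\cdot\delta z .
\end{align*}
Insert \eqref{pde}, the definition of $\mu$, the equation $\hat U_t+\eps^{-1}J\hat z_x=\hat S+(0,\lambda/\eps)$, and the momentum balance $\eps\hat\jmath_t+\hat\Pi_x=\eps J\hat U\cdot\hat S$. The first two lines give \eqref{relen}, and the last two give \eqref{side}. $\Box$

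Identity \eqref{side} is a nonlinear counterpart of the sidewise energy estimates in \cite{DZ,GGK}. We put $\D=\gamma(|u|+|\delta u|)\,\delta u^2$.

\begin{lemma}\label{apriori}
Assume (A1) and (A3) on $[0,T]$, and let $\sigma^2\ge\|\delta U(0)\|^2+\int_0^TN$. For small $\eps$, each of the quantities
\[
\sup_t\|\delta U\|^2,\quad \operatorname*{ess\,sup}_x\int_0^T|\delta U|^2dt,\quad \int_0^T\!\!\int_G\D,\quad \int_0^T\!\!\int_Gd\mu,\quad \frac1\eps\sum_{v\in V_s}\int_0^T|\delta h^v|^2dt
\]
is at most $C_T\sigma^2$. The second bound also holds at the pipe ends. Moreover,
\begin{equation}\label{cubic}
\int_0^T\!\!\int_G\gamma|\delta\rho|^3\le C_T\,\sigma^2(\sigma+\eps).
\end{equation}
\end{lemma}
\textbf{Proof:} The quotient $\delta f/\delta u$ is comparable to $\gamma(|u|+|\delta u|)$, and $\delta q=\hat\rho\,\delta u+u\,\delta\rho$. Since $\delta\rho$ is bounded, Young's inequality gives, for every $\nu>0$,
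\[
|\delta\rho\,\delta f|\le\nu\D+C_\nu\delta\rho^2,\qquad c\D-C\delta\rho^2\le\delta q\,\delta f\le C(\D+\delta\rho^2).
\]
At the pipe ends $\delta h=\delta h^v+O(\eps|\delta w|)$. Let $|\delta U|_\partial^2$ be the sum of $|\delta U|^2$ over all pipe ends. The node conditions imply
\[
\sum_e(D^e)^2\big[\delta h\,\delta q\big]_0^{L^e}\ge\sum_{v\in V_s}\frac{k^v}{2\eps}|\delta h^v|^2-C|\delta U|_\partial^2-N .
\]
For small $\eps$ we have $\mu+q\lambda\ge\mu/2$. In particular \eqref{relen} shows that $\mu$ is finite up to the boundary.

Multiply \eqref{side} by $\Lambda(2x/L^e-1)$, add it to \eqref{relen}, and integrate over $G$. This adds at least $c\Lambda|\delta U|^2_\partial$ to the left-hand side. Choose first $\Lambda$ large, then $\nu$ small, then $\eps$ small. The functional
\[
\mathcal L=\int_G\eta(\hat U|U)+\eps\Lambda(2x/L^e-1)\,\delta\rho\,\delta w
\]
is comparable to $\|\delta U\|^2$, and as measures in time
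\[
\mathcal L'+c\Big(\int_G(\D+\mu)+\frac1\eps\sum_{v\in V_s}|\delta h^v|^2\Big)\le C(\mathcal L+N).
\]
Gronwall's lemma gives four of the five bounds. By \eqref{side}, the function $x\mapsto\int_0^T\eta(U|\hat U)\,dt$ then has integral and total variation at most $C_T\sigma^2$. This gives the remaining bound.

For \eqref{cubic} we use Varadhan's interaction identity, see \cite{GP}. Let $(a_i,b_i)$, $i=1,2$, be bounded fields with compact support in $\mathbb R^2$, such that $m_i=\partial_ta_i+\partial_xb_i$ are finite measures. Mollifying and differentiating $\iint_{x<y}a_1(t,x)a_2(t,y)\,dx\,dy$ in time gives
\[
\Big|\iint a_1b_2-b_1a_2\Big|\le|m_1|(\mathbb R^2)\sup_t\|a_2\|_{L^1}+|m_2|(\mathbb R^2)\sup_t\|a_1\|_{L^1}.
\]
Apply this to the fields in \eqref{relen} and \eqref{side}, extended by zero outside $(0,T)\times(0,L^e)$. Including the boundary terms, $|m_1|(\mathbb R^2)\le C_T\sigma^2/\eps$ and $|m_2|(\mathbb R^2)\le C_T\sigma^2$. Also $\|a_1\|_{L^1}\le C_T\sigma^2$ and $\|a_2\|_{L^1}\le C_T\eps\sigma^2$. The integrand is
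\[
\eta(\hat U|U)\,\eta(U|\hat U)-\delta h\,\delta j\,\delta\rho\,\delta w\ge c|\delta U|^4-C\delta w^4,
\]
and $\gamma\,\delta w^4\le C\eps^3\D$. Hence $\iint\gamma\,\delta\rho^4\le C_T(\sigma^4+\eps^3\sigma^2)$. The Cauchy--Schwarz inequality yields \eqref{cubic}. $\Box$

\section{An observability result for the acoustic part of the error}\label{acoustic}

In this section and the next, $T$ is a positive integer. We consider a sequence of pairs $(U_n,\hat U_n)$ that satisfy (A1)--(A3) on $[0,T]$, with parameters $\eps_n$ and $\gamma_n^e$. We assume that, for a bounded sequence $\sigma_n>0$,
\begin{equation}\label{sequence}
\eps_n\to0,\qquad\|\delta U_n(0)\|\le\sigma_n,\qquad\sigma_n^{-2}\int_0^TN_n\to0 .
\end{equation}

\begin{proposition}\label{compact}
A subsequence of $\delta U_n/\sigma_n$ converges strongly in $L^2((0,T)\times G)$ to a limit of the form $(R,0)$.
\end{proposition}
\textbf{Proof:} We pass to subsequences without relabeling. We may assume that $\sigma_n\to\sigma\ge0$, that $\gamma_n\to\gamma$, and that $(\rho_n,u_n)\to(\rho,u)$ uniformly. Then $\rho$ is continuous at the nodes, and \eqref{pde} gives
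\begin{equation}\label{rhox}
\partial_x\rho_n\to\rho_x=-\gamma|u|u/P''(\rho)\quad\text{in }L^\infty .
\end{equation}
Define
\[
(R_n,W_n,A_n,Q_n,Y_n,F_n)=(\delta\rho_n,\delta w_n,\delta u_n,\delta q_n,\delta h_n,\delta f_n)/\sigma_n .
\]
By Lemma~\ref{apriori}, $R_n,W_n,Y_n$ are bounded in $L^\infty_tL^2_x\cap L^\infty_xL^2_t$, and $\gamma_n(|u_n|+\sigma_n|A_n|)A_n^2$ is bounded in $L^1$. Moreover,
\begin{equation}\label{Fn}
F_n=2\gamma_n|u_n|A_n+O(\gamma_n\sigma_nA_n^2).
\end{equation}
The first term is bounded in $L^2$, and the second has $L^{3/2}$-norm at most $C_T(\gamma_n\sigma_n)^{1/3}$. Let $R,W,Y,F$ be the weak limits.

After division by $\sigma_n$, the right-hand side of \eqref{mass} tends to zero in $L^2$, and that of \eqref{velocity} in total variation. Hence $Y_x=-F$, and the traces of $Y_n$ converge weakly to those of $Y$. At a node $v$, the traces of $Y_n$ differ from $\delta h^v_n/\sigma_n$ by $O(\eps_n)$ in $L^2(0,T)$. So $Y$ is continuous at the nodes and, by Lemma~\ref{apriori}, vanishes on $V_d$.

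In each closed rectangle $[0,T]\times[0,L^e]$ let
\[
\omega=\{(t,x):\gamma\,(|u(t,x)|+\sigma)>0\}.
\]
On compact subsets of $\omega$, the functions $A_n$ and $Q_n=\hat\rho_nA_n+u_nR_n$ are bounded in $L^2$. Let $A$ and $Q$ be their weak limits. By \eqref{Fn}, $F=0$ outside $\omega$.

\medskip
\textbf{Step 1 (Strong convergence inside $\omega$).} This is a div-curl argument, as in \cite{MM}. Take a closed rectangle in the interior of $\omega$. There $W_n=\eps_nA_n\to0$ in $L^2$. By \eqref{mass} there are functions $\psi_n$ of mean zero with $\partial_x\psi_n=R_n-R$ and $\partial_t\psi_n=Q-Q_n+o(1)$ in $L^2$. Bounds for $\psi_x$ in $L^\infty_tL^2_x$ and for $\psi_t$ in $L^2$ imply
\begin{equation}\label{holder}
|\psi(t,x)-\psi(t',x')|\le C\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big).
\end{equation}
Hence $\psi_n\to0$ uniformly. Testing \eqref{velocity} with $\chi\psi_n/\sigma_n$, where $\chi\ge0$ is a cutoff function, gives $\iint\chi Y_n(R_n-R)\to0$.

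Extend $P''$ from $[\rho_-,\rho_+]$ to $\mathbb R$ by its values at the end points, and put
\[
y_n(a)=a\int_0^1P''(\rho_n+s\sigma_na)\,ds,\qquad y(a)=a\int_0^1P''(\rho+s\sigma a)\,ds.
\]
Then $Y_n=y_n(R_n)+O(|W_n|)$, $y_n'\ge c>0$, and $y_n(R)\to y(R)$ in $L^2$. Therefore
\[
c\iint\chi(R_n-R)^2\le\iint\chi\,\big(y_n(R_n)-y_n(R)\big)(R_n-R)\to0 .
\]

\textbf{Step 2 (Propagation along a pipe).} Let $I\subset(0,T)$ be an open interval. In this step, convergence in $L^2$ is meant locally in $I$. Call a pipe end \emph{calm} if the trace of $Y_n$ converges in $L^2$ and that of $W_n$ tends to zero in $L^2$. Call a pipe \emph{calm} if both ends are calm and $(R_n,W_n)\to(R,0)$ in $L^2$. We claim that a pipe is calm if
\begin{itemize}
\item[(i)] $\omega$ contains $I\times I'$ for some open subinterval $I'$ of the pipe, or
\item[(ii)] one of its ends is calm.
\end{itemize}

\emph{Case $\sigma>0$.} Let $\bar h$ and $\bar\Pi$ be the weak limits of $\hat h_n$ and $\hat\Pi_n$. By \eqref{velocity} and the momentum balance, their $x$-derivatives lie in $L^{3/2}$ and vanish if $\gamma=0$, and the traces converge weakly. For $\varrho\in[\rho_-,\rho_+]$ we have $\eta((\varrho,0)|\hat U)=P(\varrho)+\hat\Pi-\varrho\hat h$. So $\hat U_n$ converges strongly to a function $(\varrho,0)$, in the pipe or at an end, exactly if
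\begin{equation}\label{defect}
P(\varrho)+\bar\Pi-\varrho\bar h=0
\end{equation}
holds there. If $\gamma>0$, then $\omega$ is the whole rectangle. By Step 1, \eqref{defect} holds in the pipe with $\varrho=(P')^{-1}(\bar h)$, and it extends to both ends by continuity in $x$. If $\gamma=0$, then (ii) holds. So \eqref{defect} holds at one end with some $\varrho(t)$, and hence for all $x$.

\emph{Case $\sigma=0$.} Now $\hat U_n\to(\rho,0)$ in measure, in the pipe and at its ends. Thus $Y=P''(\rho)R$ and $\eps_nQ_n=\hat\rho_nW_n+w_nR_n\rightharpoonup\rho W$. Multiplying \eqref{mass} by $\eps_n/\sigma_n$, we find that $\rho W$ is independent of $x$ and that the traces converge weakly to it. Under (i) or (ii) this gives $W=0$. So $X_n=(R_n,W_n)$ converges weakly to $X=(R,0)$, in the pipe and at its ends.

We next show that $R_nF_n\rightharpoonup RF$ in $L^1$. By H\"older's inequality and \eqref{cubic},
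\[
\iint\gamma_n\sigma_nA_n^2|R_n|\le C_T(\sigma_n+\eps_n)^{1/3}\to0 .
\]
Also $\iint\gamma_n|u_n|(R_n-R)^2\to0$. Indeed, thin strips along the boundary of the rectangle contribute little, by the bounds in $L^\infty_tL^2_x\cap L^\infty_xL^2_t$. So does the set where $\gamma|u|$ is small, and Step 1 applies to the rest. Hence $(R_n-R)\gamma_n|u_n|A_n\to0$ in $L^1$, and the assertion follows from \eqref{Fn}.

If $M_n$ are bounded symmetric matrices that converge in measure to $M$, then
\begin{equation}\label{forms}
X_n\cdot M_nX_n-(X_n-X)\cdot M_n(X_n-X)\rightharpoonup M_{11}R^2\quad\text{in }L^1,
\end{equation}
in the pipe and at its ends. By Taylor's formula, $\sigma_n^{-2}\eta(U_n|\hat U_n)$ is such a form $X_n\cdot M_nX_n$, with $M_n\ge c>0$ and $M_{11}=P''(\rho)/2$. By \eqref{rhox}, in the pipe $\sigma_n^{-2}\partial_xU_n\cdot\Xi_n$ is such a form as well, with $M_{11}=\rho_xP'''(\rho)/2$.

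For $0\le\chi\in C^1_c(I)$ define
\[
d_n(x)=\int\chi\Big(\frac{\eta(U_n|\hat U_n)}{\sigma_n^2}-\frac{P''(\rho)R^2}2\Big)dt,\qquad e_n(x)=\int\chi|X_n-X|^2dt .
\]
From $Y_x=-F$ we get $\partial_x(P''(\rho)R^2/2)=-RF-\rho_xP'''(\rho)R^2/2$. We subtract this from \eqref{side}, divided by $\sigma_n^2$, and use \eqref{forms}. For $0\le x_0<x_1\le L^e$ this gives
\[
|d_n(x_1)-d_n(x_0)|\le C\int_{x_0}^{x_1}e_n+o(1)\le C\int_{x_0}^{x_1}d_n+o(1).
\]
The functions $d_n$ are bounded in $BV$. Every pointwise limit $d$ of a subsequence is therefore Lipschitz on $[0,L^e]$ and satisfies $|d'|\le Cd$. By \eqref{forms}, $d$ vanishes on $I'$ under (i), and at one end under (ii). So $d\equiv0$. Using \eqref{forms} once more, we see that the pipe is calm.

\medskip
\textbf{Step 3 (Propagation through the nodes).} Fix $t_0\in(0,T)$. Pipes with $\gamma u(t_0,\cdot)\equiv0$ are slow for $U_n$ when $n$ is large, so they contain no trap. All other pipes satisfy (i) on some interval $I\ni t_0$. Thus the set $E'$ of pipes that are not calm on $I$ contains no trap.

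Suppose that $E'\ne\emptyset$. Let $v$ be the node from Lemma~\ref{graph}, and let $e$ be the edge of $E'$ at $v$. Then $v\in V_q$, and $v$ carries a sensor or is the end of a calm pipe. In both cases $\delta h_n^v/\sigma_n$ converges strongly. Moreover,
\[
\sum_{e'\in E_0(v)}\sg(v,e')(D^{e'})^2\big(\hat\rho_nW_n+w_nR_n\big)^{e'}=\frac{k^v\delta h^v_n+\eps_n\xi^v_n}{\sigma_n}\to0\quad\text{in }L^2 .
\]
The terms with $e'\ne e$ tend to zero, so $W^e_n\to0$ at $v$. Thus $e$ satisfies (ii), a contradiction. Hence all pipes are calm near every $t_0$. The bound in $L^\infty_tL^2_x$ gives convergence on all of $(0,T)$. $\Box$

\section{A logarithmic inequality for the limit of the error}\label{parabolic}

\begin{proposition}\label{log}
There is a constant $C_0$, independent of $T$ and of the sequence, such that the limit in Proposition~\ref{compact} satisfies
\[
\int_0^T\log\big(1+T\|R(t)\|_{L^\infty(G)}\big)\,dt\le C_0T .
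\]
\end{proposition}
\textbf{Proof:} We keep the notation of Section~\ref{acoustic}.

\medskip
\textbf{Step 1 (The friction law in the limit).} Put $\bar\rho=\rho+\sigma R$. We first show that on $\omega$ we have $F=\tilde rA$, with $\tilde r$ comparable to $\gamma(|u|+\sigma|A|)$. For $\sigma=0$ this follows from \eqref{Fn}.

If $\sigma\gamma>0$, then $\hat u_n\rightharpoonup\bar u=u+\sigma A$ in $L^3$ and $\hat f_n\rightharpoonup\bar f$ in $L^{3/2}$. Let $\bar g$ be the weak limit of the first component of $\hat g_n$. With $\bar q=\bar\rho\bar u$ we have $\bar\rho_t+\bar q_x=\bar g$ and $P'(\bar\rho)_x=-\bar f$. Since $\bar q\in L^3$ and $\bar\rho_x\in L^{3/2}$, mollification gives
\[
P(\bar\rho)_t+(P'(\bar\rho)\bar q)_x+\bar q\bar f=P'(\bar\rho)\bar g .
\]
Compare this with the limit of \eqref{entropy} for $\Phi=\eta$. For cutoff functions $\chi\ge0$ we obtain $\limsup\iint\chi\,\hat q_n\hat f_n\le\iint\chi\,\bar q\bar f$. Consequently
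\[
\limsup\iint\chi\,\hat\rho_n(\hat u_n-\bar u)(\hat f_n-\gamma_n|\bar u|\bar u)\le0 .
\]
The integrand is at least $c\chi\gamma_n|\hat u_n-\bar u|^3$. So $\bar f=\gamma|\bar u|\bar u$, which proves the assertion.

By Proposition~\ref{compact}, $Y=y(R)$. Hence $R$ is continuous at the nodes and vanishes on $V_d$. By \eqref{rhox}, $-F=Y_x=P''(\bar\rho)R_x+O(\gamma|u||R|)$. On $\omega$ we also have $Q=\bar\rho A+uR$. Therefore
\begin{equation}\label{darcy}
R_x=-r\,(Q-\beta R)\ \text{ on }\omega,\qquad R_x=0\ \text{ outside }\omega,
\end{equation}
where $|\beta|\le C$ and $r$ is comparable to $\gamma(|u|+\sigma|A|)$.

Lemma~\ref{apriori} on unit time intervals gives $\iint\gamma_n|\delta u_n|^3\le CT$ for large $n$, because $\K$ is bounded. Using this, and Lemma~\ref{apriori} on $[0,1]$, we obtain
\begin{equation}\label{uniform}
\iint_\omega r\le CT,\qquad\operatorname*{ess\,sup}_{0<t<1}\|R(t)\|\le C,
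\end{equation}
with $C$ independent of $T$.

\medskip
\textbf{Step 2 (A chain rule).} Let $B\in C^2(\mathbb R)$ with $B'(0)=0$ and $B''$ bounded. We claim that for almost all $t_1<t_2$
\begin{equation}\label{chain}
\Big[\int_GB(R)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_G1_\omega\,B''(R)\,QR_x .
\end{equation}
This needs an argument, since $Q$ is not controlled near the moving set where the gas is at rest.

Write $R^s(t)=s^{-1}\int_t^{t+s}R$, and similarly for other functions. Let $\varphi=\varphi(x)$ be continuous on $G$ and zero on $V_d$. Assume that $\varphi_x\in L^2$ vanishes outside a closed set $O$ with $[t,t+s]\times O\subset\omega$. If $R_n\to R$ in $L^2(G)$ at the times $t$ and $t+s$, which we may assume for almost all $t$, then \eqref{mass} and the node conditions give
\begin{equation}\label{weak}
\int_G\partial_tR^s(t)\,\varphi=\int_OQ^s(t)\,\varphi_x .
\end{equation}

Let $\sigma>0$. On pipes with $\gamma=0$ we have $R_x=0$. On the others $Q_n\rightharpoonup Q$ in $L^3$, so \eqref{weak} holds for $\varphi_x\in L^{3/2}$. Taking $\varphi=B'(R^s(t))$ and letting $s\to0$ gives \eqref{chain}.

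Let $\sigma=0$. The function $b=\gamma|u|$ is $K^2$-Lipschitz in each variable. Put $\Theta=b(Q^2+R^2)$ on $\omega$ and $\Theta=0$ elsewhere, and $\bar\Theta(t)=\int_G\Theta$. Then $\Theta\in L^1$ by lower semicontinuity, and $|R_x|\le C\sqrt{b\Theta}$. For given $t$ and small $s$, define
\[
O_e=\{x\in[0,L^e]:b(t,x)\ge2K^2s\},\qquad m_e=\int_{O_e}b(t,x)\,dx .
\]
Call $e$ \emph{thin} if $m_e<s$. Let $\good$ be the union of the sets $O_e$ over the pipes that are not thin, and let $\bad$ be its complement in $G$.

Let $t'\in[t,t+s]$. On $O_e$ we have $\frac12b(t,\cdot)\le b(t',\cdot)\le\frac32b(t,\cdot)$. It follows that $\int_\bad b(t',\cdot)\le Cs$. The Lipschitz continuity in $x$ gives $b(t',\cdot)\le C\sqrt s$ on thin pipes, and hence on $\bad$. We conclude that
\begin{align}
&b(t,\cdot)|Q^s|^2\le C\Theta^s,\qquad |Q^sR_x(t')|\le C\sqrt{\Theta^s\,\Theta(t')}\qquad\text{on }\good,\label{goodset}\\
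&\int_\bad|R_x(t')|\le C\sqrt s\,\Big(\int_{\{b(t',\cdot)\le C\sqrt s\}}\Theta(t')\Big)^{1/2}.\label{badset}
\end{align}

We now show that every $\varphi\in H^1$ that is continuous on $G$ and zero on $V_d$ satisfies
\begin{equation}\label{almostweak}
\Big|\int_G\partial_tR^s\,\varphi-\int_\good Q^s\varphi_x\Big|\le C\Big(\|\partial_tR^s\|+\sqrt{\bar\Theta^s/s}\Big)\int_\bad|\varphi_x| .
\end{equation}
Consider the graph with node set $V$ and the thin pipes as edges. In each of its components choose a node $v_0$, in $V_d$ if possible, and put $\tilde\varphi=\varphi-\varphi(v_0)$ on that component. On each remaining pipe put $\tilde\varphi_x=\varphi_x$ outside $O_e$ and $\tilde\varphi_x=c_e\,b(t,\cdot)$ on $O_e$, where the number $c_e$ makes $\tilde\varphi$ continuous on $G$. Then $\|\tilde\varphi\|_{L^\infty}$ and $|c_e|m_e$ are at most $C\int_\bad|\varphi_x|$. The function $\varphi-\tilde\varphi$ is admissible in \eqref{weak} with $O=\good$. By \eqref{goodset} and $m_e\ge s$,
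\[
|c_e|\int_{O_e}b|Q^s|\le C|c_e|\sqrt{m_e\bar\Theta^s}\le C\sqrt{\bar\Theta^s/s}\int_\bad|\varphi_x| .
\]
This proves \eqref{almostweak}.

First take $\varphi=R(t+s)-R(t)=s\,\partial_tR^s$ in \eqref{almostweak}. With \eqref{goodset}, \eqref{badset} and Young's inequality we get
\[
s\|\partial_tR^s(t)\|^2\le C\big(\bar\Theta^s(t)+\bar\Theta(t)+\bar\Theta(t+s)\big).
\]
So $\sqrt s\,\partial_tR^s$ is bounded in $L^2$. Next take $\varphi=B'(R^s(t))$ and integrate over $(t_1,t_2)$. By \eqref{badset}, the integral of the right-hand side of \eqref{almostweak} is at most a constant times $(\iint_{\{b\le C\sqrt s\}}\Theta)^{1/2}$. This tends to zero with $s$, because $\Theta=0$ where $b=0$. Finally, $1_\good Q^sB''(R^s)R^s_x$ converges almost everywhere to $1_\omega QB''(R)R_x$. It is dominated by $C\Theta^s$, which converges in $L^1$. This proves \eqref{chain}.

\medskip
\textbf{Step 3 (A logarithmic test function).} In the spirit of Moser \cite{Mo} we choose
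\[
B(a)=T|a|-\log(1+T|a|),\qquad B''(a)=\frac{T^2}{(1+T|a|)^2}.
\]
Since $B''(R)R^2\le1$, \eqref{darcy} gives
\[
B''(R)QR_x\le-\tfrac12B''(R)\,r(Q-\beta R)^2+\tfrac12r\beta^2\quad\text{on }\omega.
\]
Let $t_1\to0$ and $t_2\to T$ in \eqref{chain}. With $0\le B(a)\le T|a|$ and \eqref{uniform} we obtain $\iint_\omega B''(R)\,r(Q-\beta R)^2\le CT$. By (A2), $R(t)$ has a zero in each component of $G$. Hence
\begin{align*}
\int_0^T\log(1+T\|R\|_{L^\infty})\,dt&\le C\iint\sqrt{B''(R)}\,|R_x|\\
&\le C\Big(\iint_\omega r\Big)^{1/2}\Big(\iint_\omega B''(R)\,r(Q-\beta R)^2\Big)^{1/2}\le C_0T .\quad\Box
\end{align*}

\section{Exponential decay of the observer error}\label{decay}

\begin{theorem}\label{main}
For every network, $p$, $\K$, $K$ and $\kappa$ there are constants $\eps_0,\alpha,C>0$ with the following property. If $\eps\le\eps_0$ and (A1)--(A3) hold on $[0,T_*)$, where $T_*\le\infty$, then for all $t\in[0,T_*)$
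\begin{equation}\label{estimate}
\|\hat U(t)-U(t)\|^2\le Ce^{-\alpha t}\|\hat U(0)-U(0)\|^2+C\int_0^te^{-\alpha(t-s)}N(s)\,ds .
\end{equation}
\end{theorem}

\begin{remark}
Let $G$ be connected, and suppose that at each time each pipe contains a point with $\gamma|u|\ge\kappa$. Then (A2) holds with one sensor, placed at any node of $V_q$. If $V_p\neq\emptyset$, it holds with no sensor. If $V_d=\emptyset$, an error in the total mass is conserved, so these numbers are minimal.
\end{remark}

\begin{remark}
If $G$ itself contains no trap, nothing is required of the flow beyond (A1). This is the case for a tree with $V_p=\emptyset$ and sensors at all boundary nodes but one. Measuring pressure and flow at a point of a pipe allows us to cut the pipe there, which creates two boundary nodes with sensors. So the sensor configurations found in \cite{GK} for the linear model also suffice for the Euler equations.
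\end{remark}

\textbf{Proof of Theorem~\ref{main}:} Put $H(t)=\|\delta U(t)\|^2$ and $c_0=(2\int_G1)^{-1/2}$. Fix an integer $T$ with $\log(1+c_0T)>2C_0$. We claim that there are $\eps_0$ and $C_1$ such that all solutions on $[0,T]$ with $\eps\le\eps_0$ satisfy
\begin{equation}\label{half}
\min_{T/2\le t\le T}H(t)\le\tfrac12H(0)+C_1\int_0^TN .
\end{equation}
Otherwise there is a sequence with $\eps_n\to0$ that violates \eqref{half} with $C_1=n$. Put $\sigma_n^2=H_n(0)+n\int_0^TN_n$. Then $H_n>\sigma_n^2/2$ on $[T/2,T]$. So $\sigma_n$ is bounded, and it is positive by Lemma~\ref{apriori}. Thus \eqref{sequence} holds. Proposition~\ref{compact} gives $\|R(t)\|^2\ge1/2$, and hence $\|R(t)\|_{L^\infty}\ge c_0$, for almost all $t\in[T/2,T]$. By the choice of $T$ this contradicts Proposition~\ref{log}.

The assumptions are invariant under time shifts. Given $t$, let $t_0=0$. As long as $t_i+T\le t$, use \eqref{half} to choose $t_{i+1}\in[t_i+T/2,t_i+T]$ with
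\[
H(t_{i+1})\le\tfrac12H(t_i)+C_1\int_{t_i}^{t_i+T}N .
\]
Each time lies in at most three of these intervals of integration. Between the last $t_i$ and $t$, apply Lemma~\ref{apriori}. This gives \eqref{estimate} with $\alpha=(\log2)/T$. $\Box$

\medskip
A trap in which the gas is at rest destroys the estimate. The construction adapts the linear examples of \cite{GK,ADJL}.

\begin{proposition}\label{sharp}
Let $U$ be a stationary solution of {\bf(S)} with $g=0$ and values in the interior of $\K$. Assume that the pipes with $u\equiv0$ contain a trap. If the trap is a path with an end in $V_q$, assume that its pipe lengths are rationally independent. Then there are no $C,\alpha>0$ for which \eqref{estimate} holds for all $\hat U$ and $\hat g$ that satisfy (A3).
\end{proposition}
\textbf{Proof:} On the trap, $\rho$ and the sound speed $c_s=\sqrt{p'(\rho)}$ are constant. Orient the pipes along the trap. On each of them choose an affine function $\phi^e$, with slope $\ell_e$, whose value modulo $2\pi$ is $\pi/2$ at ends of the path that lie in $V_q$, and $0$ at all other nodes.

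If there is no such end, take $\phi^e=0$ and $\ell=0$. Otherwise Kronecker's theorem provides a large number $\ell$ and such functions with $\max_e|\ell_e-\ell|$ arbitrarily small. For small $a>0$ define $\hat U$ by
\[
\delta h_\vartheta=\frac a{(D^e)^2}\sin\phi^e\,\sin\frac{c_s\ell t}\eps,\qquad\delta j=\frac{a\rho}{c_s(D^e)^2}\cos\phi^e\,\cos\frac{c_s\ell t}\eps
\]
on the trap, and by $\hat U=U$ elsewhere. The node conditions of {\bf(R)} hold with $\xi=0$. For $\ell_e=\ell$ these formulas solve the linearized equations. So $\hat U$ solves {\bf(R)} with a source that satisfies
\[
|\hat g|\le C_\eps\,a\max_e|\ell_e-\ell|+C_{\eps,\ell}\,a^2 .
\]
The error is periodic in time, and $\|\delta U(0)\|\ge ca$ with $c$ independent of $\ell$. Letting $t\to\infty$ in \eqref{estimate} would give $a\le C\sup|\hat g|$. This fails for suitable $\ell$ and small $a$. $\Box$

\section{A global well-posedness result}\label{wellposed}

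In the next theorem, time derivatives at $t=0$ are computed from the differential equations.

\begin{theorem}\label{existence}
Assume (A1) and (A2) on $[0,\infty)$, $\xi=0$ and $\rho_-+\kappa\le\rho\le\rho_+-\kappa$. Let $(\rho,u)$ be bounded by $K$ in $W^{3,\infty}$, and $g,\hat g$ in $W^{2,\infty}$. There is $\eps_1>0$, and for each $\eps\le\eps_1$ there is $\delta_0>0$, with the following property. Let $\hat U(0)\in W^{2,\infty}$ be $C^1$-compatible with the node conditions of {\bf(R)}, and let
\[
\|\partial_t^2\delta U(0)\|\le1,\qquad|(\delta\rho,\delta u,\delta\rho_t,\delta u_t)(0,\cdot)|\le\delta_0,\qquad|\delta g|\le\delta_0 .
\]
Then {\bf(R)} has a unique $C^1$ solution on $[0,\infty)$. It satisfies (A3), and $(\delta\rho,\delta u)$ has $C^1$-norm at most $\kappa/(4K)$. If $\delta g=0$, the error decays exponentially in $C^1$. If $\gamma|u|\ge\kappa$ everywhere, then $\delta_0$ does not depend on $\eps$.
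\end{theorem}
\textbf{Proof:} We refer to the case $\gamma|u|\ge\kappa$ as the \emph{uniform case}. Put $\Gamma=1$ in that case and $\Gamma=\eps^{-2}$ otherwise.

\medskip
\textbf{Step 1 (The local solution).} We use the following result of Li and Yu \cite[Ch.~4]{LY}. Consider a quasilinear hyperbolic system with $C^1$ coefficients and non-vanishing speeds, and $C^1$ boundary conditions that can be solved for the waves leaving the boundary. For $C^1$-compatible data it has a unique local $C^1$ solution. The solution continues as long as its $C^1$-norm stays bounded and its values stay in a compact set on which these hypotheses hold.

At $w=0$, a wave that leaves a node and changes $h_\vartheta$ by $a$ changes $\sg j$ by $-a\rho/\sqrt{p'}$ to first order. Since $k^v\ge0$, the linearized node conditions determine these waves. This persists for $|w|\le2K\eps$, so the result applies.

The time derivatives of the Riemann invariants solve a semilinear system along the characteristics, with Lipschitz coefficients and compatible Lipschitz data. So the first derivatives of $\hat U$ are Lipschitz on compact time intervals. The characteristic components of $\hat U_{tt}$ then solve transport equations with Lipschitz speeds and bounded right-hand sides. This justifies the computations below.

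Let $[0,T_*)$ be the maximal interval on which the solution exists and $(\delta\rho,\delta u)$ and its first derivatives are smaller than $\kappa/(4K)$. For small $\eps$, (A3) holds on this interval.

\medskip
\textbf{Step 2 (An energy estimate for the second derivatives).} In this proof we put
\[
(R,W,A,Q,Y,F)=\partial_t^2(\delta\rho,\delta w,\delta u,\delta q,\delta h,\delta f),
\]
$X=(R,W)$, $M=\nabla^2\eta(\hat U)$ and $b=\gamma|\hat u|$. With constants independent of $\eps$,
\begin{gather}
(Y,\eps Q)=MX+\zeta,\qquad Q=\hat\rho A+O(1+|R|),\qquad F=2bA+O(1),\nonumber\\
R_t+Q_x=O(1),\qquad\eps W_t+Y_x+F=O(\eps).\label{second}
\end{gather}
Here $\zeta$ is a smooth function of $U,U_t,U_{tt},\hat U,\hat U_t$. The differential equation gives $\hat U_{tx}=O(1+|X|)$. Hence $\zeta=O(1)$ and $\zeta_t,\zeta_x=O(1+|X|)$. Multiplying \eqref{second} by $(Y,Q)$ and by $(\eps W,R)$, we obtain
\begin{align}
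(\tfrac12X\cdot MX+\zeta\cdot X)_t+(YQ)_x+QF&=O(1+|X|^2),\label{en2}\\
\eps(RW)_t+(\tfrac12X\cdot MX)_x+RF&=O(1+|X|^2).\label{side2}
\end{align}

We have $QF\ge\rho_-bA^2-C(1+R^2+|A|)$. In general $|A|\le W^2+\eps^{-2}$, and in the uniform case $|A|\le\nu bA^2+C_\nu$. Also $|RF|\le\nu bA^2+C_\nu(1+R^2)$. At the pipe ends $Y=Y^v+O(\eps(1+|X|))$, where $Y^v=\partial_t^2\delta h^v$. Moreover $Y^v=0$ on $V_p$, and $\sum_e\sg(v,e)(D^e)^2\eps Q^e=k^vY^v$ on $V_q$.

Put $\E(t)=\|X(t)\|^2+\Gamma$. Combining \eqref{en2} and \eqref{side2} as in the proof of Lemma~\ref{apriori} gives, for $t_0\le t\le t_0+1$ and $t<T_*$,
\begin{equation}\label{growth}
\E(t)+\sup_x\int_{t_0}^t|X|^2+\int_{t_0}^t\!\!\int_GbA^2+\frac1\eps\sum_{v\in V_s}\int_{t_0}^t|Y^v|^2\le C\E(t_0).
\end{equation}

\textbf{Step 3 (A bound that is uniform in time).} Let $\tau_0=\kappa/(4K^2)$, $t_0+\tau_0<T_*$ and $\E_0=\E(t_0)$. Let $\chi(t)\ge0$ be a translate of a fixed cutoff function, with support in $(t_0,t_0+\tau_0)$ and integral one. The function $\psi=\delta q_t$ is bounded, with $\psi_t=Q$ and $\psi_x=-R+O(1)$. Test the second equation of \eqref{second} with $\chi b\psi$. By \eqref{growth},
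\[
\iint\chi bYR=\eps\iint\chi bWQ+O(\sqrt{\E_0})\le C(\eps\E_0+\sqrt{\E_0}).
\]
Now $Y=P''(\hat\rho)R+O(1+\eps|W|)$ and $W=\eps A$. So $\iint\chi b|X|^2$ obeys the same bound. By the Cauchy--Schwarz inequality,
\[
\iint\chi b|X|^2+\iint\chi|RF|\le C\Delta,\qquad\Delta:=\sqrt\eps\,\E_0+\E_0^{3/4}.
\]

Let $Z(x)=\int\chi|X|^2dt$. By \eqref{side2} and Gronwall's lemma in $x$, we have $Z(x)\le C(Z(x')+\Delta)$ for any two points of the same pipe. If a pipe is not slow at time $t_0$, then $b\ge\kappa/4$ on the product of $(t_0,t_0+\tau_0)$ with an interval of fixed length. So $Z\le C\Delta$ on that pipe.

The slow pipes are treated one after the other by Lemma~\ref{graph}, applied to those not yet treated. At the node $v$ given by the lemma, $\int\chi|Y^v|^2\le C\Delta$, either by \eqref{growth} or through a pipe already treated. The flux condition then bounds $\int\chi|\eps Q|^2$ at the end of the remaining pipe. Hence $Z\le C\Delta$ on this pipe too.

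Applying \eqref{growth} from each time in the support of $\chi$, we find for small $\eps$
\[
\E(t_0+\tau_0)\le C\int\chi\,\E\,dt\le C(\Delta+\Gamma)\le\tfrac12\E_0+C\Gamma .
\]
Together with \eqref{growth} this gives $\E\le C\Gamma$ on $[0,T_*)$.

\medskip
\textbf{Step 4 (Continuation).} Let $C'$ denote constants that may depend on $\eps$, except in the uniform case. By Step 3 and \eqref{growth}, the $x$-derivatives of $\delta\rho_t$ and $\delta q_t$ are bounded by $C'$ in $L^\infty_tL^2_x$. Their $t$-derivatives are bounded by $C'$ in $L^2$ on time intervals of length at most one. By \eqref{holder}, $\delta\rho_t$ and $\delta q_t$ are uniformly H\"older continuous.

By Theorem~\ref{main} and Lemma~\ref{apriori}, the $L^2$-norms of $\delta\rho$ and $\delta q$ on such intervals are at most $C'\delta_0$. Hence $\delta\rho$, $\delta q$ and their time derivatives tend to zero uniformly on $[0,T_*)$ as $\delta_0\to0$. Near $t=0$ this follows from the initial conditions and the H\"older continuity, and elsewhere from interpolation. The same then holds for $\delta u$ and $\delta u_t$ and, by \eqref{mass} and \eqref{velocity}, for $\delta\rho_x$ and $\delta u_x$.

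For small $\delta_0$ the bound that defines $T_*$ is therefore improved by a factor of two. So $T_*=\infty$. If $\delta g=0$, the same interpolation turns \eqref{estimate} into exponential decay in $C^1$. $\Box$

\medskip
The last result shows that (A1) admits flows whose variation in time is of order one. It also extends the justification of the friction-dominated model in \cite{EG} to all times, for flows without stagnation.

\begin{corollary}
Let $V_s=\emptyset$, let each component of $G$ meet $V_p$, and fix the numbers $\gamma^e$. Let $(\rho^0,u^0)\in W^{3,\infty}$ solve
\[
\rho^0_t+(\rho^0u^0)_x=0,\qquad P'(\rho^0)_x=-\gamma|u^0|u^0
\]
on $[0,\infty)$, with the node conditions of {\bf(S)} for $\eps=0$. Assume that $\rho^0$ stays in a compact subset of $(\rho_-,\rho_+)$ and that $\inf\gamma|u^0|>0$. Then the following holds for small $\eps$, with constants independent of $\eps$.
\begin{itemize}
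\item[(a)] The Euler equations \eqref{euler}, with the same node data, have a classical solution on $[1,\infty)$ that satisfies (A1), (A2) and $\|\rho(t)-\rho^0(t)\|\le C\eps$.
\item[(b)] Every entropy solution as in (A3) with these node data, $\hat g=0$ and $\xi=0$ satisfies $\|\hat\rho(t)-\rho^0(t)\|\le C(e^{-\alpha t/2}+\eps)$.
\end{itemize}
\end{corollary}
\textbf{Proof:} Define $(\rho,u)$ by $P'(\rho)+\vartheta\eps^2u^2/2=P'(\rho^0)$ and $\rho u=\rho^0u^0$. By the implicit function theorem it differs from $(\rho^0,u^0)$ by $O(\eps^2)$ in $W^{3,\infty}$. It solves {\bf(S)} with
\[
g_1=(\rho-\rho^0)_t,\qquad g_2=\eps u_t+\gamma(|u|u-|u^0|u^0)/\eps .
\]
So $g=O(\eps)$ in $W^{2,\infty}$, and (b) follows from Theorem~\ref{main}.

For (a), take $\hat U(0)=U(0)$ and $\hat g=\chi(t)g$, where $\chi$ is smooth, equal to one near $t=0$ and zero for $t\ge1$. The uniform case of Theorem~\ref{existence} gives a global classical solution of {\bf(R)}. For $t\ge1$ it solves \eqref{euler} with the original node conditions, and \eqref{estimate} gives the bound. $\Box$

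\section{Conclusion}

At small Mach numbers, a nodal observer for the quasilinear Euler equations synchronizes exponentially with large non-stationary flows on arbitrary networks. Apart from one node that fixes the pressure level, sensors are needed only to break the traps among the slow pipes. It remains open to find an explicit threshold for the Mach number, to include compressors, and to construct subsonic entropy solutions for large initial errors.

\end{document}
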